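\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}^{n\times n}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\title{A short proof of the Liouville theorem for degenerate
conformally invariant elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Degenerate conformally invariant equations appear as blow-up limits of
fully nonlinear Yamabe equations, and the classification of their entire
solutions leads to local gradient estimates; see \cite{CGY} and
\cite{Li3}. Y.Y. Li proved in \cite{Li} that, for a general equation of
this kind, positive superharmonic entire solutions are constant. We give a
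short proof of his theorem, based on the single auxiliary function
$1+|y|+|y|^2$. It uses only calculus and elementary properties of
superharmonic functions.

Throughout, $n\ge 3$, $B_r(x)\subset\R^n$ is the open ball with center $x$
and radius $r$, and $\Sym$ is the space of real symmetric $n\times n$
matrices. A continuous function $u$ is called superharmonic if
$\Delta u\le0$ as a distribution. For a positive $C^2$ function $u$, set
\[
A^u=-\frac{2}{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u
+\frac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}}\nabla u\otimes\nabla u
-\frac{2}{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2I .
\]
The inversion in $\partial B_\lambda(x)$ and the Kelvin transform are
written
\[
y^{x,\lambda}=x+\frac{\lambda^2(y-x)}{|y-x|^2},\qquad
u_{x,\lambda}(y)=\Big(\frac{\lambda}{|y-x|}\Big)^{n-2}u(y^{x,\lambda}).
\]

We consider open sets $U\subset\Sym$ such that
\begin{gather}
O^{-1}UO=U\qquad\text{for all } O\in O(n),\label{U1}\\
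M+N\in U\qquad\text{for all } M\in U \text{ and all positive definite } N,
\label{U2}\\
aM\in U\qquad\text{for all } M\in U \text{ and } a>0,\label{U3}
\end{gather}
and functions $F\in C^1(U)\cap C^0(\overline U)$ such that
\begin{gather}
F(O^{-1}MO)=F(M)\qquad\text{for all } M\in U,\ O\in O(n),\label{F1}\\
(\partial F/\partial M_{ij})>0\qquad\text{in } U,\label{F2}\\
F>0\ \text{ in } U,\qquad F=0\ \text{ on }\partial U.\label{F3}
\end{gather}
In the standard examples, $F$ is $\sigma_k^{1/k}$ of the eigenvalues and
$U$ is the corresponding G{\aa}rding cone.

\begin{Def}[\cite{Li}]\label{weak}
Let $\Omega\subset\R^n$ be open. We call a positive $u\in C^0(\Omega)$ a
weak solution of $F(A^u)=0$ in $\Omega$ if there are positive
$u_i\in C^2(\Omega)$ and $\beta_i\in C^0(\Omega,\Sym)$ with
$A^{u_i}+\beta_i\in U$ in $\Omega$ and
\[
u_i\to u,\qquad \beta_i\to0,\qquad F(A^{u_i}+\beta_i)\to0
\qquad\text{locally uniformly in }\Omega .
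\]
\end{Def}

The Liouville theorem is theorem 1.2 of \cite{Li}.

\begin{thm}\label{main}
Let $(F,U)$ satisfy \eqref{U1}--\eqref{F3}. Every positive superharmonic
weak solution $u\in C^1(\R^n)$ of $F(A^u)=0$ in $\R^n$ is constant.
\end{thm}

The same proof gives the symmetry result, theorem 1.4 of \cite{Li}.

\begin{thm}\label{punct}
Let $(F,U)$ satisfy \eqref{U1}--\eqref{F3}, and let
$u\in C^1(\R^n\setminus\{0\})$ be a positive superharmonic weak solution of
$F(A^u)=0$ in $\R^n\setminus\{0\}$. Then
\begin{equation}\label{outside}
u_{x,\lambda}(y)\le u(y)\qquad\text{whenever }
0<\lambda<|x|,\ |y-x|\ge\lambda,\ y\ne0,
\end{equation}
and $u$ is a non-increasing function of $|y|$.
\end{thm}

\begin{rem}\rm
The additional assumption in \cite{Li} that $aI\notin\partial U$ for $a>0$
will not be used.
\end{rem}

\begin{rem}\rm
The case of $\sigma_2$ and $C^{1,1}$ solutions in $\R^4$ is due to Chang,
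Gursky and Yang \cite{CGY}. Further $\sigma_k$ cases are due to Aobing Li
and to Sheng, Trudinger and Wang; see the account in \cite{Li3}. For convex
cones on which the trace is positive, Theorems \ref{main} and \ref{punct}
were extended to locally Lipschitz viscosity solutions by Li \cite{Li3}, and
to continuous ones by Li, Nguyen and Wang \cite{LNW}. Chu, Li and Li
\cite{CLL} determined the cones for which they hold with no assumption of
superharmonicity. We do not reprove that last result.
\end{rem}

The proof of Theorem \ref{main} in \cite{Li} moves spheres up to a critical
radius, identifies $u$ as a constant or a standard bubble by the method of
\cite{LL}, and then excludes the bubbles. A shorter scheme is given in
\cite{Li3} (see also \cite{Li4}): compare $u$ with $u_{x,\lambda}$ in
$B_\lambda(x)$, for all $x$ and $\lambda$. We follow this scheme. Its whole
difficulty lies in the comparison principle, since the equation is
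degenerate and $u_{x,\lambda}$ is singular at $x$. In earlier work these
two problems are solved separately. The degeneracy is handled by a first
variation estimate for $A^u$, which leads to a comparison principle without
singularities (\cite{Li}, \cite{LNW}). The singularity is handled either by
the analysis of isolated touching points from \cite{Li2}, as in \cite{Li}
and \cite{Li3}, or by the removability theorems of Caffarelli, Li and
Nirenberg \cite{CLN}, as in \cite{LNW} and \cite{CLL}.

Our observation is that one perturbation solves both problems. If $P$ is the
singular point of a solution $u$, we replace $w=u^{-2/(n-2)}$ by
\[
w+\epsilon\,\big(1+|y-P|+|y-P|^2\big).
\]
The Cauchy--Schwarz inequality shows that this makes the differential
inequality strict, with no error term to estimate. The corner at $P$
prevents any differentiable function from touching there. So we need neither
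a first variation estimate nor a theorem on isolated singularities of the
equation, and the equation is never extended to $P$.

The ingredients of this observation have the following sources. Perturbing
additively in the variable $w$, and passing to the limit in one
approximating sequence at a time, come from lemma 3.7 and proposition 3.1 of
\cite{Li}. The concavity of the operator in $w$ is recorded in
\cite[lemma A.1]{LNW2}. The use of a small cone to move a touching point off
a singularity, and the fact that a superharmonic function cannot be touched
from below by such a cone, are in \cite{CLN}.

After a change in the last step, the argument applies to viscosity
solutions. As in \cite{Li3}, a positive continuous $u$ is a viscosity
solution of $A^u\in\partial U$ if $A^\eta(y)\in\overline U$ whenever a
positive $C^2$ function $\eta$ touches $u$ from below at $y$, and
$A^\eta(y)\notin U$ whenever $\eta$ touches $u$ from above at $y$. Touching
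is always meant locally.

\begin{thm}\label{visc}
Let $U$ satisfy \eqref{U1}--\eqref{U3}. The conclusions of Theorems
\ref{main} and \ref{punct} hold for positive continuous superharmonic
viscosity solutions of $A^u\in\partial U$ in $\R^n$ and in
$\R^n\setminus\{0\}$ respectively. In particular, they hold for positive
superharmonic $u\in C^{1,1}_{loc}$ with $A^u\in\partial U$ almost
everywhere.
\end{thm}

This contains theorems 1.3 and 1.5 of \cite{Li}, where $U$ is also assumed
convex.

Finally, theorem 1.1 of \cite{Li} concerns the class $\mathcal A$ of
positive superharmonic $u\in C^1(\R^n)$ for which there is $\bar\delta>0$
with the following property.

\medskip
\noindent{\bf (A)}\ Let $0<\delta<\bar\delta$, $x\in\R^n$, $\lambda>0$, and
let $\Omega\subset\{y:|y-x|>\lambda\}$ be bounded and open. If
$(1+\delta)u-u_{x,\lambda}$ is nonnegative in $\Omega$ and positive on
$\partial\Omega$, then it is positive in $\Omega$.

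\medskip
\noindent That theorem says that such $u$ have the form
$(a/(1+b|y-\bar x|^2))^{(n-2)/2}$ with $a>0$ and $b\ge0$. We do not need it,
but it too has a short proof, which shows in addition that $b=0$.

\begin{thm}\label{classA}
Every $u\in\mathcal A$ is constant.
\end{thm}

Section 2 contains the complete proof of Theorems \ref{main} and
\ref{punct}. Theorem \ref{visc} is proved in Section 3, and Theorem
\ref{classA} in Section 4.

\section{Proof of Theorem \ref{main} and Theorem \ref{punct}}

Since $U$ is open, \eqref{U2} holds also for $N\ge0$. Together with
\eqref{F2} this gives
\begin{equation}\label{mono}
M\in U,\ \ M'\ge M\quad\Longrightarrow\quad M'\in U,\ \ F(M')\ge F(M).
\end{equation}

In terms of $w=u^{-2/(n-2)}$,
\[
A^u=wL[w],\qquad\text{where}\quad L[w]:=\nabla^2w-\frac{|\nabla w|^2}{2w}I .
\]
The operator $L$ is positively homogeneous of degree one. By the
Cauchy--Schwarz inequality
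$\frac{|p+q|^2}{a+b}\le\frac{|p|^2}{a}+\frac{|q|^2}{b}$, it satisfies
\begin{equation}\label{add}
L[w_1+w_2]\ge L[w_1]+L[w_2]\qquad\text{for positive } w_1,w_2\in C^2 .
\end{equation}
The function $\varphi_0(y)=1+|y|+|y|^2$ has $\nabla^2\varphi_0\ge2I$ and
$|\nabla\varphi_0|^2=4\varphi_0-3$ for $y\ne0$. Hence
\begin{equation}\label{phi}
L[\varphi_0]\ge\frac{3}{2\varphi_0}I\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}

We recall the mean value inequality at a puncture. Here $\avg$ denotes the
average.

\begin{lem}\label{mean}
Let $u$ be positive, continuous and superharmonic in a punctured
neighborhood of $P$. Then, for small $r>0$,
\[
0<\avg_{\partial B_r(P)}u\le\liminf_{y\to P}u(y).
\]
\end{lem}

\noindent{\bf Proof.}\ Let $h$ be the harmonic function in $B_r(P)$ with
boundary values $u$. For $\tau>0$, the superharmonic function
$u-h+\tau|y-P|^{2-n}$ is positive on $\partial B_r(P)$ and near $P$, hence
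in the punctured ball. Letting $\tau\to0$ gives $u\ge h$, and $h(P)$ is the
average in question.\done

\begin{prop}\label{comp}
Let $B$ be an open ball and $S\subset B$ a nonempty finite set. Let
$u\in C^0(\overline B\setminus S)$ and $v\in C^1(\overline B)$ be positive
functions which are weak solutions in $B\setminus S$, with $u$ superharmonic
there. If $u\ge v$ on $\partial B$, then $u\ge v$ in $B\setminus S$.
\end{prop}

\noindent{\bf Proof.}\ Put $w=u^{-2/(n-2)}$ and $\tilde w=v^{-2/(n-2)}$. For
$P\in S$ let $w(P)=\limsup_{y\to P}w(y)$, which is finite by Lemma
\ref{mean}. Then $w$ is upper semicontinuous on $\overline B$. Set
\[
\varphi(y)=\sum_{P\in S}\varphi_0(y-P),\qquad W=w+\epsilon\varphi .
\]
By \eqref{add} and \eqref{phi}, $L[\varphi]\ge cI$ in $B\setminus S$ for
some $c>0$.

Suppose that $w>\tilde w$ at some point. As $w\le\tilde w$ on $\partial B$,
we can fix $\epsilon>0$ so small that
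\begin{equation}\label{max}
m:=\max_{\overline B}\frac{W}{\tilde w}>\max_{\partial B}\frac{W}{\tilde w}.
\end{equation}
The set $K$ where $W=m\tilde w$ is a nonempty compact subset of $B$.

\medskip
\noindent{\it Step 1. If $P\in S$, no function differentiable at $P$ touches
$W$ from above at $P$.}\ For small $r$, Jensen's inequality and Lemma
\ref{mean} give
\[
\avg_{\partial B_r(P)}w\ge\Big(\avg_{\partial B_r(P)}u\Big)^{-\frac2{n-2}}
\ge w(P).
\]
Since $\varphi(y)-|y-P|$ is convex, it follows that
\[
\avg_{\partial B_r(P)}W\ge W(P)+\epsilon r .
\]
But a function $\psi$ differentiable at $P$ has average $\psi(P)+o(r)$. This
proves Step~1. Taking $\psi=m\tilde w$, we see that $K\cap S=\emptyset$.

\medskip
\noindent{\it Step 2. The equation is violated near $K$.}\ Choose an open
set $D\supset K$ with $\overline D\subset B\setminus S$. Then
\begin{equation}\label{maxD}
\max_{\overline D}\frac W{\tilde w}>\max_{\partial D}\frac W{\tilde w},
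\end{equation}
and this inequality survives small uniform perturbations of $W$ and
$\tilde w$ on $\overline D$. Let $(u_i,\beta_i)$ and $(v_j,\tilde\beta_j)$
approximate $u$ and $v$ as in Definition \ref{weak}. Put
$w_i=u_i^{-2/(n-2)}$ and $\tilde w_j=v_j^{-2/(n-2)}$. By \eqref{add}, for
large $i$,
\[
w_iL[w_i+\epsilon\varphi]\ \ge\ A^{u_i}+\epsilon c\,w_iI\ \ge\
A^{u_i}+\beta_i\in U\qquad\text{on }\overline D .
\]
Fix such an $i$, so large that \eqref{maxD} holds with
$\psi:=w_i+\epsilon\varphi$ in place of $W$. By \eqref{mono} and \eqref{U3},
$\psi L[\psi]\in U$ on $\overline D$.

For large $j$, the maximum $m_j$ of $\psi/\tilde w_j$ over $\overline D$ is
attained at some $y_j\in D$. Thus $\tilde w_j$ touches $\psi/m_j$ from above
at $y_j$, and therefore
\[
(A^{v_j}+\tilde\beta_j)(y_j)\ \ge\
M_j:=\big(m_j^{-2}\psi L[\psi]+\tilde\beta_j\big)(y_j).
\]
We have $m_j\to\max_{\overline D}\psi/\tilde w>0$ and
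$\tilde\beta_j(y_j)\to0$. So, along a subsequence for which $y_j$ converges,
$M_j$ tends to a matrix $M\in U$. For large $j$ in this subsequence
$M_j\in U$, and \eqref{mono} yields
\[
F\big((A^{v_j}+\tilde\beta_j)(y_j)\big)\ \ge\ F(M_j)\ \to\ F(M)>0 .
\]
The left side tends to $0$ by Definition \ref{weak}. This contradiction
proves the proposition.\done

It remains to apply the well known conformal invariance of $A^u$: for
positive $u\in C^2$,
\begin{equation}\label{inv}
A^{u_{x,\lambda}}(y)=R\,A^u(y^{x,\lambda})\,R,\qquad
R=I-2\frac{(y-x)\otimes(y-x)}{|y-x|^2}\in O(n).
\end{equation}
To check this, translate and dilate so that $x=0$ and $\lambda=1$. The
Kelvin transform replaces $w$ by $w^*(y)=|y|^2w(z)$, where $z=y/|y|^2$. With
$s=w(z)-z\cdot\nabla w(z)$ we have $\nabla w^*=\nabla w(z)+2sy$, and so
\[
|\nabla w^*|^2=|\nabla w(z)|^2+4sw^*,\qquad
\nabla^2w^*=|y|^{-2}R\,\nabla^2w(z)R+2sI .
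\]
These give \eqref{inv}. Hence Kelvin transforms of weak solutions are weak
solutions, with approximations $(u_i)_{x,\lambda}$ and
$R\beta_i(y^{x,\lambda})R$. It is classical that Kelvin transforms also
preserve superharmonicity.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}\ For any $x$ and $\lambda$ we
have $u_{x,\lambda}=u$ on $\partial B_\lambda(x)$. Proposition \ref{comp},
applied to the pair $(u_{x,\lambda},u)$ with $S=\{x\}$, gives
\begin{equation}\label{inside}
u\le u_{x,\lambda}\qquad\text{in } B_\lambda(x)\setminus S .
\end{equation}
Given $y\ne z$ and $t>0$, choose
\begin{equation}\label{choice}
x=y+t(y-z),\qquad\lambda^2=t(t+1)|y-z|^2 .
\end{equation}
Then $0<|y-x|<\lambda$ and $y^{x,\lambda}=z$, so \eqref{inside} reads
\[
u(y)\le\Big(1+\frac1t\Big)^{\frac{n-2}2}u(z).
\]
Letting $t\to\infty$, we get $u(y)\le u(z)$. Since $y$ and $z$ are
arbitrary, $u$ is constant.\done

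\noindent{\bf Proof of Theorem \ref{punct}.}\ For $0<\lambda<|x|$,
Proposition \ref{comp} gives \eqref{inside} with $S=\{x,0^{x,\lambda}\}$.
Replacing $y$ by $y^{x,\lambda}$ turns this into \eqref{outside}. If
$|y|\ge|z|>0$ and $y\ne z$, the choice \eqref{choice} is allowed for every
$t>0$, because
\[
|x|^2-\lambda^2=(1+t)|y|^2-t|z|^2>0,
\]
and $y\notin S$ since $z\ne0$. Hence $u(y)\le u(z)$ as before.\done

\section{Proof of Theorem \ref{visc}}

We quote two standard facts.

\medskip
\noindent{\bf (i)}\ (Theorem on sums, \cite[theorem 3.2]{CIL}.) Let $a$ and
$b$ be continuous near $\hat y$ and $\hat z$ respectively. Suppose that
$a(y)-b(z)-\frac k2|y-z|^2$ has a local maximum at $(\hat y,\hat z)$, and
put $p=k(\hat y-\hat z)$. Then there are $X\le Y$ in $\Sym$, $C^2$ functions
$f_l$ touching $a$ from above at points $y_l\to\hat y$, and $C^2$ functions
$g_l$ touching $b$ from below at points $z_l\to\hat z$, such that
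\[
(\nabla f_l,\nabla^2f_l)(y_l)\to(p,X),\qquad
(\nabla g_l,\nabla^2g_l)(z_l)\to(p,Y).
\]

\noindent{\bf (ii)}\ (Bony's maximum principle.) Let $g\in C^{1,1}_{loc}$
have a local maximum at $y$, and let $E$ be a null set. Then there are
points $y_l\to y$, $y_l\notin E$, at which $g$ is twice differentiable and
$\nabla^2g(y_l)\le o(1)I$. This follows from Jensen's lemma
\cite[lemma A.3]{CIL}, applied to $g-|\cdot-y|^4$.

\medskip
Note also that, by \eqref{U2}, if $M\in\overline U$ then
$M+N\in\overline U$ for $N\ge0$, and $M+N\in U$ for $N>0$.

\begin{prop}\label{comp2}
Proposition \ref{comp} remains true if, instead of being weak solutions, $u$
and $v$ are viscosity solutions in $B\setminus S$ and in $B$ respectively.
In this case it suffices that $v\in C^0(\overline B)$.
\end{prop}

\noindent{\bf Proof.}\ Argue as before up to \eqref{max}. The assertion of
Step 1 still holds, as it does not involve $v$. Let $a=\log W$ and
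$b=\log\tilde w$, and let $(\hat y,\hat z)$ maximize
$a(y)-b(z)-\frac k2|y-z|^2$ over $\overline B\times\overline B$. The maximum
is at least $\log m$, and $a$, $b$ are bounded. So $|\hat y-\hat z|\to0$ as
$k\to\infty$, and by upper semicontinuity every limit point of $\hat y$ lies
in $K$. Fix $k$ such that $\hat y,\hat z\in B$. A constant multiple of
$e^{k|y-\hat z|^2/2}$ touches $W$ from above at $\hat y$, so
$\hat y\notin S$ by Step 1.

Now apply (i), and note that
\[
L[e^f]=e^f\big(\nabla^2f+Q(\nabla f)\big),\qquad
Q(p):=p\otimes p-\tfrac12|p|^2I .
\]
For large $l$, the $C^2$ function $e^{f_l}-\epsilon\varphi$ touches $w$ from
above at $y_l\notin S$. By \eqref{add} and the equation for $u$,
\[
L[e^{f_l}]-\epsilon cI\ \ge\ L[e^{f_l}-\epsilon\varphi]\in\overline U
\qquad\text{at } y_l .
\]
In the limit, $X+Q(p)-\epsilon c\,W(\hat y)^{-1}I\in\overline U$. Since
$Y\ge X$, it follows that $Y+Q(p)\in U$. On the other hand, $e^{g_l}$
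touches $\tilde w$ from below at $z_l$, so $L[e^{g_l}](z_l)\notin U$. As $U$
is an open cone, $Y+Q(p)\notin U$, a contradiction.\done

\noindent{\bf Proof of Theorem \ref{visc}.}\ By \eqref{inv}, applied to test
functions, Kelvin transforms of viscosity solutions are viscosity solutions.
So the proofs of Theorems \ref{main} and \ref{punct} apply, with Proposition
\ref{comp2} in place of Proposition \ref{comp}.

Now let $u\in C^{1,1}_{loc}$ satisfy $A^u\in\partial U$ outside a null set
$E$. If $\eta$ touches $u$ from below at $y$, then (ii) with $g=\eta-u$
gives $A^u(y_l)\le A^\eta(y)+o(1)I$. Hence $A^\eta(y)\in\overline U$. If
$\eta$ touches $u$ from above at $y$, then (ii) with $g=u-\eta$ gives
$A^u(y_l)\ge A^\eta(y)-o(1)I$. Since $A^u(y_l)\notin U$, we get
$A^\eta(y)\notin U$. Thus $u$ is a viscosity solution.\done

\section{Proof of Theorem \ref{classA}}

As in \cite{LL}, we produce two functions touching a superharmonic function
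from below at a puncture, and compare their gradients. In \cite{LL} and in
section 2 of \cite{Li} these functions come from spheres with different
centers. We use concentric spheres instead. Dilations of a touching function
are also used in \cite{Li2}.

\medskip
\noindent{\bf Proof of Theorem \ref{classA}.}\ Let $u^*=u_{0,1}$. By Lemma
\ref{mean},
\[
\alpha:=\liminf_{|y|\to\infty}|y|^{n-2}u(y)=\liminf_{z\to0}u^*(z)
\in(0,\infty].
\]
Translating $u$ changes neither $\alpha$ nor membership in $\mathcal A$. Put
\[
\mu(\lambda):=\sup_{|y|\ge\lambda}\frac{u_{0,\lambda}(y)}{u(y)}
=\sup_{0<|z|\le1/\lambda}\frac{\lambda^{n-2}u(\lambda^2z)}{u^*(z)},
\]
\[
\nu(\lambda):=\limsup_{|y|\to\infty}\frac{u_{0,\lambda}(y)}{u(y)}
=\frac{\lambda^{n-2}u(0)}{\alpha}.
\]
Clearly $\mu\ge\max\{1,\nu\}$. Since $1/u^*$ is continuous away from $0$ and
bounded near $0$, the second formula for $\mu$ shows that $\mu$ is finite
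and continuous. The minimum principle gives
$u(y)\ge(\lambda/|y|)^{n-2}\min_{\partial B_\lambda(0)}u$ for
$|y|\ge\lambda$. Hence
\[
\mu(\lambda)\le
\frac{\sup_{B_\lambda(0)}u}{\min_{\partial B_\lambda(0)}u}\to1
\qquad\text{as }\lambda\to0 .
\]
Moreover,
\begin{equation}\label{alt}
1<\mu(\lambda)<1+\bar\delta\quad\Longrightarrow\quad
\mu(\lambda)=\nu(\lambda).
\end{equation}
Otherwise $\mu(\lambda)>\max\{1,\nu(\lambda)\}$. The supremum of
$u_{0,\lambda}/u$ is then attained inside a large annulus
$\{\lambda<|y|<\rho\}$ and not on its boundary. This contradicts (A) with
$\delta=\mu(\lambda)-1$.

Suppose that $\alpha=\infty$. Then $\nu\equiv0$, so $\mu$ takes no value in
$(1,1+\bar\delta)$, and $\mu\equiv1$ by continuity. The same is true for
every center. Thus \eqref{inside} holds for all $x$ and $\lambda$, with
$S=\{x\}$, and $u$ is constant as in the proof of Theorem \ref{main}.

Suppose that $\alpha<\infty$. Then $\mu\ge\nu\to\infty$ as
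$\lambda\to\infty$. By continuity and \eqref{alt}, $\mu=\nu$ at two distinct
radii $\lambda_1$ and $\lambda_2$. So, for small $z\ne0$ and
$p=\alpha\nabla u(0)/u(0)$,
\[
u^*(z)\ \ge\ \max_{k=1,2}\frac{\alpha\,u(\lambda_k^2z)}{u(0)}
=\alpha+\frac{\lambda_1^2+\lambda_2^2}{2}\,p\cdot z
+\frac{|\lambda_1^2-\lambda_2^2|}{2}\,|p\cdot z|+o(|z|).
\]
Averaging over $|z|=r$ and using Lemma \ref{mean}, we find $p=0$. By
translation, $\nabla u\equiv0$.\done

\begin{thebibliography}{99}

\bibitem{CLN} L. Caffarelli, Y.Y. Li and L. Nirenberg, Some remarks on
singular solutions of nonlinear elliptic equations III: viscosity solutions,
including parabolic operators, Comm. Pure Appl. Math. 66 (2013), 109--143;
arXiv:1101.2833.

\bibitem{CGY} S.-Y.A. Chang, M. Gursky and P. Yang, An a priori estimate for
a fully nonlinear equation on four-manifolds, J. Anal. Math. 87 (2002),
151--186.

\bibitem{CLL} B.Z. Chu, Y.Y. Li and Z. Li, Liouville theorems for
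conformally invariant fully nonlinear equations. I, arXiv:2311.07542.

\bibitem{CIL} M.G. Crandall, H. Ishii and P.-L. Lions, User's guide to
viscosity solutions of second order partial differential equations, Bull.
Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{LL} A. Li and Y.Y. Li, On some conformally invariant fully
nonlinear equations, II. Liouville, Harnack and Yamabe, Acta Math. 195
(2005), 117--154.

\bibitem{Li} Y.Y. Li, Degenerate conformally invariant fully nonlinear
elliptic equations, arXiv:math/0504598; revised version in Arch. Ration.
Mech. Anal. 186 (2007), 25--51. Statements are cited by their numbers in the
2005 preprint treating $C^1$ weak solutions.

\bibitem{Li2} Y.Y. Li, Conformally invariant fully nonlinear elliptic
equations and isolated singularities, J. Funct. Anal. 233 (2006), 380--425;
arXiv:math/0504597.

\bibitem{Li3} Y.Y. Li, Local gradient estimates of solutions to some
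conformally invariant fully nonlinear equations, Comm. Pure Appl. Math. 62
(2009), 1293--1326; arXiv:math/0605559.

\bibitem{Li4} Y.Y. Li, Some Liouville theorems and applications,
arXiv:math/0609404.

\bibitem{LNW} Y.Y. Li, L. Nguyen and B. Wang, Comparison principles and
Lipschitz regularity for some nonlinear degenerate elliptic equations, Calc.
Var. Partial Differential Equations 57 (2018); arXiv:1612.09418.

\bibitem{LNW2} Y.Y. Li, L. Nguyen and B. Wang, On the $\sigma_k$-Nirenberg
problem, arXiv:2008.08437.

\end{thebibliography}
\end{document}
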